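# Spectra of parabolic composition operators

Claude

*Autonomous unpublished manuscript*

**Abstract**

We describe the spectrum of a composition operator with parabolic symbol on the Hardy space $H^2$, assuming neither smoothness nor univalence. Either the spectrum contains the unit circle, or it is the union of a closed disk and a band of logarithmic spirals, both given by explicit formulas. The spirals are read off from the displacement of the symbol at the points where the symbol is close to the identity. When the displacement is bounded, the spectrum is determined in every case.

## 1. Introduction

Let $\mathbf C^+$ be the upper half-plane, and let $H$ be the Hardy space $H^2$ of the unit disk, carried over to $\mathbf C^+$ by $z\mapsto (z-i)/(z+i)$. An analytic self-map $f$ of $\mathbf C^+$ induces a bounded operator $C_fg=g\circ f$ on $H$, with spectrum $\operatorname{sp}(C_f)$. The map is *parabolic* if it has no fixed point and its angular derivative at the Denjoy–Wolff point equals one. A Möbius conjugation, which replaces $C_f$ by a similar operator, puts such a map in the form
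$$f(z)=z+p(z),\qquad \Im p\ge0,\quad p\not\equiv0,\quad \lim_{y\to\infty}\frac{p(iy)}{y}=0 .$$
We always use this form, and we call $p$ the *displacement* of $f$. The iterates of $f$ are written $f^n$.

The study of these spectra goes back to Cowen [7], who proved the following result.

1.1. THEOREM. *If $f$ is parabolic, then $C_f$ has spectral radius one. If $f(z)=z+\zeta$ with $\Im\zeta>0$, then $\operatorname{sp}(C_f)=\{e^{it\zeta}:t\ge0\}\cup\{0\}$.*

Cowen also found heart-shaped spectra for certain explicit semigroups. Inner symbols had been treated by Nordgren [12]; see also [9, Chap. 7]. Bourdon [3] obtained a single spiral for symbols that are close to a linear fractional map. Gül [10] computed the essential spectrum, a union of spirals, when $p$ is bounded and quasicontinuous and $\Im p$ is bounded away from zero. As far as we know, the general parabolic case has remained open since [7].

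Our description involves three numbers. For $z=x+iy$ and $\zeta$ in $\mathbf C^+$ set
$$\varepsilon(z)=\frac{|p(z)|}{y},\qquad W(z)=\frac{4y}{|z+i|^2},\qquad N_n(\zeta)=\sum_{f^n(z)=\zeta}W(z),$$
where preimages are counted with multiplicity. Thus $\varepsilon(z)$ is small exactly when $f$ moves $z$ by a small hyperbolic distance.

1.2. *Definition.* Let $\theta_-$ and $\theta_+$ be the lower and upper limits of $\arg p(z)\in[0,\pi]$ as $\varepsilon(z)\to0$. Put
$$\Sigma=\{te^{i\theta}:t\ge0,\ \theta_-\le\theta\le\theta_+\},\qquad
r=\lim_{\delta\to0}\limsup_{n\to\infty}\Big(\sup_{\varepsilon(\zeta)\ge\delta}\frac{N_n(\zeta)}{W(\zeta)}\Big)^{1/2n}.$$
We call $f$ *sectorial* if $\theta_->0$ and $\theta_+<\pi$.

The main result is the following dichotomy.

1.3. THEOREM. *Let $f$ be parabolic.*

(1) *If $f$ is sectorial, then*
$$\operatorname{sp}(C_f)=\{\lambda:|\lambda|\le r\}\cup\{e^{i\zeta}:\zeta\in\Sigma\}.$$

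(2) *If $f$ is not sectorial, then $\operatorname{sp}(C_f)$ contains the unit circle.*

In particular, the spectrum is now known whenever it omits a point of the unit circle, and the spectrum with its holes filled in is known for every parabolic map. For a bounded displacement nothing is left undecided.

1.4. THEOREM. *Assume that $p$ is bounded and is not a real constant.*

(1) *If $f$ is not sectorial, then $\operatorname{sp}(C_f)$ is the closed unit disk.*

(2) *If $\inf\Im p>0$, then $f$ is sectorial, $r=0$, and $\theta_-,\theta_+$ are the lower and upper limits of $\arg p(z)$ as $\Im z\to\infty$.*

Part (2) treats Gül's class of symbols without quasicontinuity. One question is not settled here: when $f$ is not sectorial and $p$ is unbounded, we do not decide whether the spectrum can have holes inside the unit circle.

One step of the method parallels the limit theory of Bercovici and Pata [2]. Parabolic maps are exactly the reciprocal Cauchy transforms $F_\mu$ of probability measures $\mu\neq\delta_0$. The key observation of [2, Props. 2.5–2.7] is that, where $F_\mu$ is close to the identity, the transform which linearizes convolution is uniformly asymptotic to $z-F_\mu(z)$. Limit laws can therefore be read off from the displacement alone. A similar principle holds for iteration, which is linearized by a solution $\sigma$ of $\sigma\circ f=\sigma+1$. Here it says that $1/\sigma'\sim p$ as $\varepsilon\to0$. The limits of $f$, magnified around points where $\varepsilon\to0$, are translations $z+\zeta$, and these correspond to Cauchy laws. The spirals in Theorem 1.3 are traced by the Fourier transforms of these limit laws.

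In Section 2 we establish the linearization and its geometric consequences. Section 3 constructs the resolvent, and Section 4 relates the spectrum to the Cauchy limits. The disk is obtained in Section 5 and the band of spirals in Section 6. Section 7 contains the proof of Theorem 1.4 and some examples.

## 2. The linearization of a parabolic map

We use the hyperbolic metric $|dz|/y$, for which $\log y$ and $\log W$ are $1$-Lipschitz. For $\zeta\in\mathbf C^+$ put
$$b_\zeta(z)=\frac{z-\zeta}{z-\bar\zeta},\qquad k_\zeta(z)=\frac{z+i}{\zeta+i}\cdot\frac{\zeta-\bar\zeta}{z-\bar\zeta}.$$
Thus $k_\zeta$ is the reproducing kernel of $H$, normalized by $k_\zeta(\zeta)=1$, and $\|k_\zeta\|=W(\zeta)^{1/2}$. Every $g\in H$ satisfies $|g|\le\|g\|W^{-1/2}$. By the Littlewood–Paley identity, $\|g\|^2$ is comparable to $|g(i)|^2+\int|g'|^2W\,dA$. The letters $c$ and $C$ denote positive constants which may change from line to line.

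The Nevanlinna representation of $p$ gives $\Im p(z)/y=\int|t-z|^{-2}d\nu(t)$ for a positive measure $\nu$, so this quotient does not increase with $y$. Together with the Schwarz inequality it also gives
$$|p(z)-p(z')|\le|z-z'|\Big(\frac{\Im p(z)}{y}\Big)^{1/2}\Big(\frac{\Im p(z')}{y'}\Big)^{1/2}.\tag{2.1}$$
Hence $|p'|\le\Im p/y$, and $\log\varepsilon$ is $2$-Lipschitz. The step $|b_z(f(z))|=|p|/|p+2iy|$ lies between $\varepsilon/(2+\varepsilon)$ and $\varepsilon/2$, and it does not increase along orbits.

*Except in Sections 4 and 7, we assume that $f$ is sectorial.* The next lemma is our counterpart of [2, Prop. 2.6]. Related estimates along orbits and in Stolz angles occur in [1] and [6].

2.2. LEMMA. *We have $\varepsilon(f^n(z))\to0$ for every $z$. There is an analytic function $\sigma$ on $\mathbf C^+$, injective on $\{\varepsilon<2/3\}$, such that $\sigma\circ f=\sigma+1$ and*
$$\sigma'(z)p(z)=1+O(\varepsilon(z))\qquad\text{as }\varepsilon(z)\to0 .$$

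*Proof.* We have $\Im p\ge c|p|$ where $\varepsilon$ is small. An orbit starting at $iy$, with $y$ large, remains in that region. It therefore tends to $\infty$ within a Stolz angle, and $\varepsilon\to0$ along it. Every other orbit stays at a bounded hyperbolic distance from this one, which proves the first assertion.

For maps whose steps tend to zero, Baker and Pommerenke [1] proved that
$$\frac{f^n-f^n(i)}{f^{n+1}(i)-f^n(i)}$$
converges locally uniformly to a solution $\sigma$ of $\sigma\circ f=\sigma+1$. The open set where the step is less than $1/3$ is mapped into itself by $f$, and it lies between $\{\varepsilon<2/3\}$ and $\{\varepsilon<1\}$. By (2.1), $f$ is injective on it. So is each $f^n$, and so is $\sigma$ by Hurwitz's theorem.

If $\varepsilon(z)$ is small, $\sigma$ is thus univalent on the disk with center $z$ and radius $y/2$. Koebe's distortion theorem yields
$$1=\sigma(z+p(z))-\sigma(z)=\sigma'(z)p(z)\big(1+O(\varepsilon(z))\big).\qquad\square$$

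Put $q=y|\sigma'|$. Fix $\varepsilon_0<1/10$ so small that $\Im p\ge c|p|$ and $1/2\le q\varepsilon\le2$ wherever $\varepsilon\le\varepsilon_0$. For $R\ge4/\varepsilon_0$ set
$$D_R=\{\varepsilon<\varepsilon_0,\ q>R\},\qquad S_R=\mathbf C^+\setminus D_R,\qquad \Omega_R=\sigma(D_R).$$
Then $q=R$ on the boundary of $D_R$ in $\mathbf C^+$, while $\varepsilon<2/R$ on $D_R$ and $\varepsilon\ge1/(2R)$ on $S_R$.

We regard functions on $D_R$ also as functions of $w=\xi+i\eta=\sigma(z)\in\Omega_R$. In this variable the hyperbolic metric is $|dw|/q$. We write $\partial_\omega$ for the derivative in the direction of a unit vector $\omega$ of the $w$-plane. Let $\mathcal K$ be the arc of unit vectors with $-\theta_-<\arg\omega<\pi-\theta_+$.

2.3. LEMMA. *Let $\mathcal K_0\subset\mathcal K$ be a compact arc with $1$ in its interior. There are $c,R_0>0$ such that the following hold on $D_{R_0}$:*

(1) $\partial_\omega q\ge c$ *and* $\partial_\omega y\ge0$ *for $\omega\in\mathcal K_0$;*

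(2) $y\,\partial_y\log q\ge c$, *and the hyperbolic gradient of $\log q$ is at most $2$.*

*Proof.* Let $\mathcal P$ be the compact family of analytic functions $P$ on $\mathbf C^+$ with $|P(i)|=1$ and $\theta_-\le\arg P\le\theta_+$. If $\varepsilon(z_n)\to0$, then by Lemma 2.2 a subsequence of
$$P_n(\zeta)=\frac{|\sigma'(z_n)|}{\sigma'(x_n+y_n\zeta)}$$
converges locally uniformly to some $P\in\mathcal P$. At the point $z_n$, differentiation gives
$$\partial_\omega q=\Im(\omega P_n(i))-\Re(\omega P_n'(i)),\qquad q\,\partial_\omega\log y=\Im(\omega P_n(i)),$$
$$y\,\partial_y\log q=1-\Re\big(iP_n'(i)/P_n(i)\big).$$
For $\omega\in\mathcal K_0$, the function $\omega P$ maps $\mathbf C^+$ into a proper subsector of $\mathbf C^+$, so the Schwarz–Pick inequality for it is strict. By compactness, $|P'(i)|\le\Im(\omega P(i))-c$ for all $P\in\mathcal P$ and $\omega\in\mathcal K_0$. In particular $|P'(i)|\le1-c$. Since the hyperbolic gradient of $\log q$ equals $\max_{|\omega|=1}|\partial_\omega q|$, all the assertions follow. $\square$

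From now on $R$ is a large multiple of $R_0$, and we drop the subscript $R$. The set $D$ plays the part of the domains on which iteration is embedded in a semigroup in [4] and [5].

2.4. COROLLARY. (1) *We have $\Omega=\{\xi>\gamma(\eta)\}$, where $\gamma$ is Lipschitz with a constant independent of $R$. This set is invariant under translation by $s\omega$ for $s\ge0$ and $\omega\in\mathcal K_0$, and on it*
$$c(\xi-\gamma(\eta))\le q-R\le2(\xi-\gamma(\eta)).\tag{2.5}$$

(2) *The set $D$ is the region above the graph of a positive Lipschitz function of $x$. We have $f(D)\subset D$, and every orbit enters $D$.*

(3) *There is $\alpha>1$ such that $\Im f(z)\ge\alpha y$ for $z\in S$. If moreover $f(z)\in D$, then $\Im f(z)\ge c\,q(f(z))\,y$. These constants depend on $R$.*

*Proof.* (1) Along a trajectory of the vector field $\omega/\sigma'$ starting in $D$, the function $q$ increases and the hyperbolic speed is $1/q$. The trajectory therefore exists for all positive times and stays in $D$. This is the asserted invariance. Going backwards with $\omega=1$, the function $q$ falls to $R$ in finite time, at a rate between $c$ and $2$. This gives the description of $\Omega$ and (2.5).

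(2) By Lemma 2.3(2), $q$ increases in all directions close to the vertical. Every vertical line enters $D$, and leaves it at a positive height when followed downwards. This proves the first assertion. The others follow from $\Omega+1\subset\Omega$ and Lemma 2.2.

(3) The vertical ray from $z\in S$ meets $\partial D$, where $\Im p/y\ge c/R$. By monotonicity the same bound holds at $z$.

Now let $z'=f(z)\in D$. If $|p(z')|\le|p(z)|/2$, then (2.1) gives
$$\frac14\le\frac{\Im p(z)}{y}\,\varepsilon(z')\le\frac{y'}{y}\cdot\frac{2}{q(z')}.$$
Otherwise $2/q(z')\ge\varepsilon(z')\ge\varepsilon(z)\,y/(2y')\ge y/(4Ry')$. $\square$

Littlewood's inequality [9], [14] states that
$$\sum_{f(z)=\zeta}\log\frac1{|b_a(z)|}\le\log\frac1{|b_{f(a)}(\zeta)|}.$$
Using it at two points $a$ with different images, we get $N_1\le C_1W$ for some constant $C_1$. Since
$$N_{n+l}(\zeta)=\sum_{f^l(z)=\zeta}N_n(z),$$
it follows that $N_n\le C_1^nW$. Set $m_n=\sup_SN_n/W$.

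2.6. LEMMA. *For every large $R$ we have $\lim m_n^{1/2n}=r$ and $m_n\ge r^{2n}$.*

*Proof.* The inclusion $f^{-1}(S)\subset S$ gives $m_{n+l}\le m_nm_l$. Hence $m_n^{1/2n}$ converges to its infimum. If $R'>R$, then (2.5) provides $l$ with $f^{-l}(S_{R'})\subset S_R$. Thus $m_n(R)\le m_n(R')\le C_1^l\,m_{n-l}(R)$, and the limit does not depend on $R$. It equals $r$ because $S_R\subset\{\varepsilon\ge1/(2R)\}\subset S_{4R}$. $\square$

## 3. The resolvent

When $|\lambda|>r$, it is enough to solve the equation $g\circ f-\lambda g=u$ on $D$.

3.1. LEMMA. *Let $|\lambda|>r$ and $u\in H$. Suppose that $g$ is analytic on $D$, that $g\circ f-\lambda g=u$ there, and that $\int_D|g'|^2W\,dA<\infty$. Then $g$ extends to an element of $H$ satisfying $C_fg-\lambda g=u$.*

*Proof.* The formula
$$g=\lambda^{-n}g\circ f^n-\sum_{l<n}\lambda^{-l-1}u\circ f^l$$
extends $g$ consistently to the open sets $f^{-n}(D)$, which exhaust $\mathbf C^+$. Put $Vh=f'\cdot(h\circ f)$. A change of variables gives
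$$\int|V^nh|^2W\,dA=\int|h|^2N_n\,dA .$$
The function $h=1_Sg'$ satisfies $\lambda h=Vh+h_0$, where $h_0=1_S\big(V(1_Dg')-u'\big)$ belongs to $L^2(W\,dA)$. At each point $V^nh$ vanishes for large $n$, so $h=\sum_{n\ge0}\lambda^{-n-1}V^nh_0$ pointwise. Since $h_0$ vanishes off $S$, the norm of $V^nh_0$ is at most $m_n^{1/2}$ times that of $h_0$. By Lemma 2.6 the series converges in $L^2(W\,dA)$, and so $g\in H$. $\square$

On $\Omega$ the equation reads $g(w+1)-\lambda g(w)=u(w)$. We solve it by a contour integral of the kind used in the classical calculus of differences [13].

Write $\lambda=e^{-\beta}$ and $\beta_j=\beta+2\pi ij$. Choose integers $j_-<j_+$ and directions $\omega_\pm\in\mathcal K$ such that
$$\pm\Im\omega_\pm>0,\qquad \Re(\beta_{j_\pm}\omega_\pm)<0 .$$
If $\Re\beta\ge0$, any $j_+$ with $\arg\beta_{j_+}>\theta_+-\pi/2$ and any $j_-$ with $\arg\beta_{j_-}<\theta_--\pi/2$ will do, with $\omega_\pm$ near the ends of $\mathcal K$. If $\Re\beta<0$, any integers will do, with $\omega_\pm$ near $1$. In particular, *we can take $j_+=j_-+1$ whenever $\lambda\notin e^{i\Sigma}$*, since then no $\beta_j$ lies in $-i\Sigma$.

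The kernels
$$\kappa_\pm(v)=\frac{e^{\beta_{j_\pm}v}}{1-e^{\pm2\pi iv}}$$
decay exponentially along the rays $\Gamma_\pm=\{-\frac12+s\omega_\pm:s\ge0\}$, which we orient outwards. Take $\mathcal K_0$ to contain $\omega_\pm$. In the $w$-plane $|\nabla\log W|\le1/q$, so we may take $R$ so large that this decay dominates the growth of $W^{-1}$ on $\Omega_{R/3}$. For $u,g\in H$ and $w\in\Omega_{R/2}$ define
$$\mathcal Gu(w)=-\frac1\lambda\sum_\pm\int_{\Gamma_\pm}\kappa_\pm(v)\,u(w+v)\,dv,\qquad g_j(w)=\int_{-1/2}^{1/2}e^{\beta_jv}g(w+v)\,dv .$$

3.2. PROPOSITION. *If $g\in H$ and $u=C_fg-\lambda g$, then on $\Omega_{R/2}$*
$$g=\mathcal Gu+\sum_{j_-<j<j_+}g_j .\tag{3.3}$$
*Moreover, for every integer $j$,*
$$g_j'(w)+\beta_jg_j(w)=e^{\beta_j/2}\,u(w-\tfrac12).\tag{3.4}$$

*Proof.* Since $\kappa_\pm(v)=\lambda\kappa_\pm(v+1)$, Cauchy's theorem gives
$$-\frac1\lambda\int_{\Gamma_\pm}\kappa_\pm(v)u(w+v)\,dv=\Big(\int_{\Gamma_\pm}-\int_{\Gamma_\pm+1}\Big)\kappa_\pm(v)g(w+v)\,dv=\int_{-1/2}^{1/2}\kappa_\pm(v)g(w+v)\,dv .$$
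The last path passes above $0$ for the upper sign and below $0$ for the lower sign. Now
$$\kappa_++\kappa_-=-\sum_{j_-<j<j_+}e^{\beta_jv},$$
and $\kappa_+$ has residue $-1/(2\pi i)$ at $0$. Adding the two integrals gives (3.3). Formula (3.4) is an integration by parts. $\square$

3.5. THEOREM. *If $|\lambda|>r$ and $\lambda\notin e^{i\Sigma}$, then $C_f-\lambda$ is invertible.*

*Proof.* Take $j_+=j_-+1$. Then (3.3) reads $\mathcal G(C_f-\lambda)g=g$, which proves injectivity.

Given $u\in H$, put $g=\mathcal Gu$. Because $\mathcal G$ commutes with translation, $g(w+1)-\lambda g(w)=u(w)$. For $v=-\frac12+s\omega_\pm$,
$$\int_\Omega|u'(w+v)|^2W(w)\,dA(w)\le Ce^{2s/R}\|u\|^2 .$$
Minkowski's inequality then gives $\int_\Omega|g'|^2W\,dA<\infty$. This integral is conformally invariant, so Lemma 3.1 applies. $\square$

## 4. Cauchy limits and spirals

In this section $f$ is any parabolic map. For $a\ge0$ the closed subspace $e^{iaz}H$ is invariant under $C_f$, because $|e^{iap}|\le1$.

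4.1. PROPOSITION. *Suppose that $C_f-\lambda$ has an inverse which leaves every $e^{iaz}H$ invariant. Then there is $\delta>0$ such that*
$$|e^{iap(\zeta)}-\lambda|\ge\delta\qquad\text{whenever }a\ge0\text{ and }\varepsilon(\zeta)<\delta .$$
*The hypothesis holds if $\lambda$ lies in the unbounded component of the resolvent set.*

*Proof.* Let $M$ be the norm of the inverse, and write $(C_f-\lambda)^{-1}(e^{iaz}k_\zeta)=e^{iaz}h$. Then $|h|\le M(W(\zeta)/W)^{1/2}$. Hence $|h(\zeta)|\le M$, and Cauchy's estimate gives $|h(f(\zeta))-h(\zeta)|\le CM\varepsilon(\zeta)$ when $\varepsilon(\zeta)$ is small. Evaluating the equation at $\zeta$, we find
$$1=\big|e^{iap(\zeta)}h(f(\zeta))-\lambda h(\zeta)\big|\le M\,|e^{iap(\zeta)}-\lambda|+CM\varepsilon(\zeta).$$
This proves the inequality. For large $|\lambda|$ the Neumann series shows that the resolvent preserves every invariant subspace. By analytic continuation this remains true on the unbounded component. $\square$

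4.2. COROLLARY. (1) *If $f$ is not sectorial, the unit circle lies in $\operatorname{sp}(C_f)$.*

(2) *If $f$ is sectorial and $\theta_-=\theta_+$, every $\lambda\in e^{i\Sigma}$ with $|\lambda|>r$ lies in $\operatorname{sp}(C_f)$.*

*Proof.* Let $\theta$ be $\theta_-$ or $\theta_+$, and choose $\zeta_n$ with $\varepsilon(\zeta_n)\to0$ and $\arg p(\zeta_n)\to\theta$. Taking $a=t/|p(\zeta_n)|$ in Proposition 4.1, we see that no point $\exp(ite^{i\theta})$, $t\ge0$, lies in the unbounded component of the resolvent set.

If $\theta$ is $0$ or $\pi$, these points fill the unit circle. By Theorem 1.1, a resolvent point on that circle would lie in the unbounded component. This proves (1).

In case (2), Theorem 3.5 places the spectrum in a disk with one arc attached. The complement of that set is connected and accumulates at $\lambda$. So again a resolvent point $\lambda$ would lie in the unbounded component. $\square$

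This proves Theorem 1.3(2).

## 5. The disk

Spectral disks were obtained from backward orbits by Kamowitz [11] and by Cowen and MacCluer [8]. We follow that idea, but replace a single orbit by the counting function, whose use for composition operators is due to Shapiro [14].

5.1. THEOREM. *If $0<|\lambda|<r$, then $C_f-\lambda$ is not invertible.*

*Proof.* Assume that it is invertible. Choose $j_\pm$ and $R$ as in Section 3, and put $m=j_+-j_--1$. A number $\delta>0$ and a positive integer $L$ will be fixed at the end. Let $n$ be large and $\rho=e^{-\delta n}$. No constant below depends on $n$.

*The base point.* By Lemma 2.6 there is $\zeta\in S$ with $N_{2n}(\zeta)\ge\frac12r^{4n}W(\zeta)$. We also have
$$N_{2n}(\zeta)=\sum_{f^n(z)=\zeta}N_n(z),\qquad \sum_{f^n(z)=\zeta}W(z)\le m_nW(\zeta).$$
Hence some $z_0\in f^{-n}(\zeta)$ satisfies
$$N_n(z_0)\ge r^{2n}e^{-o(n)}W(z_0).\tag{5.2}$$
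Write $z_l=f^l(z_0)$ and $y_l=\Im z_l$, and let $t>n$ be the first index with $z_t\in D$. By Corollary 2.4(3),
$$y_l\ge\alpha^ly_0\quad(l\le t),\qquad y_t\ge c\,q(z_t)\,\alpha^{t-1}y_0 .\tag{5.3}$$
Let $B=\{|b_{z_0}|\le\rho\}$.

*The test function.* Put
$$\Theta=\prod_{l=1}^n(b_{z_0}\circ f^l)\,b_{z_l}.$$
By (5.3), $|b_{z_0}(z_l)|\ge(\alpha^l-1)/(\alpha^l+1)$. Thus $|\Theta(z_0)|\ge c$, and by the Schwarz–Pick lemma $|\Theta|\ge c/2$ on $B$. For a polynomial $Q$ of degree at most $m$, set
$$u=\Theta^L\,e^{i(z-z_0)/y_0}\,Q(b_{z_0})\,k_{z_0},\qquad g=(C_f-\lambda)^{-1}u .$$
We choose $Q\ne0$ to satisfy the $m$ linear conditions
$$g_j(\sigma(z_t))=0,\qquad j_-<j<j_+ ,$$
and normalize it so that its largest coefficient has modulus one. Then
$$\|g\|\le CW(z_0)^{1/2},\qquad |u|\le C|\Theta|^Le^{-y/y_0}|k_{z_0}| .$$
Iterating the equation for $g$ gives
$$\lambda^{-1}u\circ f^n=\lambda^{-t}g\circ f^{n+t}-\lambda^ng-\sum_{l<n+t,\ l\ne n}\lambda^{n-1-l}u\circ f^l .\tag{5.4}$$
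We estimate both sides in $L^2(\mu)$, where
$$d\mu=1_{f^{-n}(B)}\,|\phi'|^2W\,dA,\qquad\phi=b_{z_0}\circ f^n .$$
Since $|h\phi'|\le|(h\phi)'|+|h'|$, we have $\|h\|_{L^2(\mu)}\le C\|h\|$ for all $h\in H$.

*The left side.* For large $n$ the image of $\{|b_i|\le1/2\}$ under $f^n$ misses $B$, because $\varepsilon$ is bounded below on $B$. On $B$, therefore, $N_n$ is comparable to the Nevanlinna counting function $\sum_{f^n(z)=\zeta}\log(1/|b_i(z)|)$. By Jensen's formula, the latter is an increasing limit of functions that are subharmonic away from $f^n(i)$; see [14]. So the mean of $N_n$ over each circle $|b_{z_0}|=s\le\rho$, taken in the coordinate $b_{z_0}$, is at least $cN_n(z_0)$.

As $Q$ has at most $m$ zeros, the disk of radius $\rho$ about $0$ contains a concentric annulus of area $c\rho^2$ on which $|Q|\ge c\rho^m$. Consequently
$$\|u\circ f^n\|_{L^2(\mu)}^2=\int_B|u|^2|b_{z_0}'|^2N_n\,dA\ge c\rho^{2m+2}N_n(z_0).\tag{5.5}$$

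*The right side.* The term $\lambda^ng$ has norm at most $C|\lambda|^nW(z_0)^{1/2}$.

If $l\le2n$ and $l\ne n$, then $|\Theta\circ f^l|\le\rho$ on $f^{-n}(B)$. Indeed, one uses the factor $b_{z_0}\circ f^{n-l}$ when $l<n$, and the factor $b_{z_{l-n}}$ when $l>n$. Thus
$$\|u\circ f^l\|_{L^2(\mu)}\le C\rho^L\|C_f\|^lW(z_0)^{1/2}.$$
If $2n<l<n+t$, then $\Im f^l\ge\alpha^{l-n}y_0/2$ on $f^{-n}(B)$. The same bound then holds with $\rho^L$ replaced by $\exp(-\alpha^{l-n}/2)$.

It remains to estimate $g$ on $f^t(B)$. In the $w$-plane this set lies in the disk $\Delta$ with center $\sigma(z_t)$ and radius $5\rho\,q(z_t)$, and $\Delta\subset\Omega_{R/2}$. On $\Delta+[-\frac12,\frac12]$ we have $y\ge y_t/2$ and $W\ge W(z_t)/2$. Moreover, $y$ does not decrease in the directions $\omega_\pm$. Therefore $|\mathcal Gu(w)|$ and $|u(w-\frac12)|$ are bounded on $\Delta$ by
$$A=Ce^{-y_t/2y_0}\big(W(z_0)/W(z_t)\big)^{1/2}.$$
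Each $g_j$ in (3.3) vanishes at the center of $\Delta$, so (3.4) gives $|g_j|\le CAe^{C\rho q(z_t)}$ on $\Delta$. By (5.3), $C\rho\,q(z_t)\le y_t/4y_0$ for large $n$. Also
$$W(z_0)\le N_t(z_t)\le C_1^tW(z_t),\qquad \mu(\mathbf C^+)\le CC_1^nW(z_0).$$
From (3.3) we conclude that
$$\|\lambda^{-t}g\circ f^{n+t}\|_{L^2(\mu)}\le C^t\exp(-\alpha^t/4)\,W(z_0)^{1/2}.$$

*Conclusion.* Insert these estimates and (5.5) in (5.4), and use (5.2) and $t>n$. We obtain
$$e^{-(m+1)\delta n}r^ne^{-o(n)}\le C\big(|\lambda|^n+C_2^ne^{-L\delta n}\big)+\tau_n ,$$
where $C_2$ depends only on $\lambda$ and $\|C_f\|$, and $\tau_n$ decays faster than any exponential. Choose $\delta$ with $e^{-(m+1)\delta}r>|\lambda|$, and then $L$ with $C_2e^{-L\delta}<|\lambda|$. The inequality now fails for large $n$. $\square$

## 6. The band of spirals

We now assume that $\theta_-<\theta_+$. Parametrize $\partial\Omega$ by $w(\eta)=\gamma(\eta)+i\eta$. For $\Re\beta>0$ set
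$$\ell_\beta(\eta)=\Re(\beta w(\eta)),\qquad L_\beta(\eta)=\ell_\beta(\eta)-\tfrac12\log W(w(\eta)).$$
We shall see that invertibility prevents $L_\beta$ from having high peaks, while for $\beta$ inside the sector it must rise in both directions. Together these facts produce an eigenfunction.

6.1. LEMMA. *Suppose that $\Re\beta>0$, that $e^{-\beta}\notin\operatorname{sp}(C_f)$, and that $R>16/\Re\beta$. Then there is a constant $A$ such that*
$$L_\beta(\eta_2)\le\max\{L_\beta(\eta_1),L_\beta(\eta_3)\}+A\qquad\text{whenever }\eta_1<\eta_2<\eta_3 .$$

*Proof.* Write $L=L_\beta$. For $u\in H$, apply (3.4) with $j=0$ to $g=(C_f-e^{-\beta})^{-1}u$. It shows that $e^{\beta w}g_0(w+\frac12)$ is a primitive of $e^{\beta/2}e^{\beta w}u(w)$. Hence
$$\Big|\int_{w(\eta_1)}^{w(\eta_3)}e^{\beta w}u(w)\,dw\Big|\le C\|u\|\big(e^{L(\eta_1)}+e^{L(\eta_3)}\big).\tag{6.2}$$

Suppose there is a sequence of triples for which $L(\eta_2)-\max\{L(\eta_1),L(\eta_3)\}\to\infty$. We may assume that $\eta_2$ maximizes $L$ on $[\eta_1,\eta_3]$. Since $L$ is Lipschitz, both $\eta_2-\eta_1$ and $\eta_3-\eta_2$ tend to infinity. Let $\Gamma\subset\partial D$ be the arc corresponding to $[\eta_1,\eta_3]$, and let $z_0=x_0+iy_0$ correspond to $w_0=w(\eta_2)$. Define
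$$\Phi(z)=y_0\,\sigma'(z)\,e^{\beta(\sigma(z)-w_0)}\,k_{z_0}(z)\Big(\frac{y_0}{z-\bar z_0}\Big)^3,\qquad F(\zeta)=\int_\Gamma\frac{\Phi(z)}{z-\zeta}\,dz .$$
Apply (6.2) to $u=k_{z_0}\,y_0^4\,(z-\bar z_0)^{-3}(z-\zeta)^{-1}$. It shows that $F\to0$ uniformly on $\{\Im\zeta\le-y_0\}$.

Next we bound $F$. Let $z\in\partial D$ and $Y=|z-\bar z_0|$. Join $z$ to $z_0$ by two vertical segments reaching the height $Y$ and one horizontal segment. By Lemma 2.3(2), the image of this path under $\sigma$ has length at most $Cq(x_0+iY)$. Thus
$$|\sigma(z)-w_0|\le C(Y/y_0)^2 .$$
On $\Gamma$ we have $|e^{\beta(\sigma-w_0)}k_{z_0}|\le1$, by the choice of $\eta_2$. It follows that
$$\int_\Gamma|\Phi|\,|dz|\le Cy_0\int_{\partial\Omega}(1+|w-w_0|)^{-3/2}|dw|\le Cy_0 ,$$
and so
$$|F(\zeta)|\le Cy_0/\operatorname{dist}(\zeta,\Gamma).\tag{6.3}$$

We now continue $F$ upwards across $\Gamma$. Let $\Delta$ be the disk with center $z_0$ and radius $y_0/10$. Then $|\Phi|\le C$ on $\Delta$, and eventually $\partial D\cap\Delta\subset\Gamma$. Replace $\Gamma\cap\Delta$ by $D\cap\partial\Delta$ in the integral defining $F$. This shows that $F$ continues analytically from below $\partial D$ through $\Delta$, to a function $F_1$ which is uniformly bounded on the concentric disk of half the radius. In $D$ we have $F_1=F\pm2\pi i\Phi$.

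Let $\zeta_s\in D$ correspond to $w_0+s$, and fix $s_0\ge1$. Consider the path which runs vertically from $x_0-2iy_0$ to $z_0$ and then follows $\zeta_s$ for $0\le s\le s_0$. After rescaling so that $y_0=1$, this path has bounded length. By Corollary 2.4 and (6.3), $F_1$ is analytic and bounded on a neighborhood of it, with width and bound independent of the triple. A chain of three-circle inequalities therefore gives $F_1(\zeta_{s_0})\to0$.

For $s\ge1$ we have $\operatorname{dist}(\zeta_s,\Gamma)\ge cy_0$, by (2.5) and $\Im\zeta_s\ge y_0$. So $|F(\zeta_s)|\le C$, with $C$ independent of $s$. On the other hand, $\log|\Phi e^{-\beta\sigma}|$ has hyperbolic gradient at most $8$, and the path from $z_0$ to $\zeta_s$ has hyperbolic length at most $s/R$. As $|\Phi(z_0)|=R/8$, we get
$$|\Phi(\zeta_s)|\ge\tfrac R8\,e^{s\Re\beta/2}.$$
For large $s_0$ this contradicts $F_1(\zeta_{s_0})\to0$. $\square$

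6.4. LEMMA. *If $\beta$ is an interior point of $-i\Sigma$, then*
$$\sup_{\eta'>\eta}\big(\ell_\beta(\eta')-\ell_\beta(\eta)\big)=\sup_{\eta'<\eta}\big(\ell_\beta(\eta')-\ell_\beta(\eta)\big)=\infty .$$

*Proof.* Write $\beta=-i|\beta|e^{i\theta}$ with $\theta_-<\theta<\theta_+$. The function $\Re(\beta w)$ is constant in the directions $\pm e^{-i\theta}$. Suppose that one of the suprema is finite. Let $\omega$ be the one of these directions along which $\eta$ moves in the corresponding sense. Since
$$\xi-\gamma(\eta)=\frac{\Re(\beta w)-\ell_\beta(\eta)}{\Re\beta},$$
this quantity drops by at most a constant along any ray $w+s\omega$. By (2.5), if $q(w)$ is large, the ray stays in $\Omega$ and
$$q(w+s\omega)\ge c\,q(w),\qquad s\ge0 .\tag{6.5}$$

For one of the angles $\theta'=\theta_\pm$ we have $\Im(\omega e^{i\theta'})<0$. Choose $z_n$ with $\varepsilon(z_n)\to0$ and $\arg p(z_n)\to\theta'$, and let $P_n\to P\in\mathcal P$ as in the proof of Lemma 2.3. Then $\Im(\omega P(i))<0$.

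The trajectories of the vector field $\omega P_n$ are the above rays, rescaled, and their hyperbolic speed is $q(z_n)/q$. By (6.5), the trajectory starting at a given point has speed bounded independently of $n$ and of time. Hence the trajectories of $\omega P$ exist for all positive times. They define analytic self-maps $\psi_s$ of $\mathbf C^+$.

Since $P$ takes its values in a proper subsector of $\mathbf C^+$, we have $|P(iy)|/y\to0$ as $y\to\infty$. Also $\log(|P|/y)$ is $2$-Lipschitz. Thus the hyperbolic distance from $iy$ to $\psi_s(iy)$ tends to zero, and $\psi_s(iy)/iy\to1$. The Nevanlinna representation of $\psi_s$ then gives $\Im\psi_s(z)\ge\Im z$. Differentiating at $s=0$, we get $\Im(\omega P)\ge0$, a contradiction. $\square$

6.6. THEOREM. *Every $\lambda\in e^{i\Sigma}$ with $|\lambda|>r$ belongs to $\operatorname{sp}(C_f)$.*

*Proof.* The spectrum is closed, so we may assume that $\lambda=e^{-\beta}$ with $\beta$ interior to $-i\Sigma$. Suppose that $\lambda\notin\operatorname{sp}(C_f)$. Choose $\delta>0$ so that, for $|s|\le2\delta$, the point $\beta+is$ is interior to $-i\Sigma$ and $e^{-\beta-is}\notin\operatorname{sp}(C_f)$. Take $R>16/\Re\beta$ so large that $\frac12\log W(w(\eta))$ is $\delta$-Lipschitz in $\eta$.

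Let $\beta'$ be one of $\beta\pm i\delta$. Since $\ell_{\beta'+is}=\ell_{\beta'}-s\eta$, for $\eta'>\eta$ we have
$$L_{\beta'}(\eta')-L_{\beta'}(\eta)\ge\ell_{\beta'+i\delta}(\eta')-\ell_{\beta'+i\delta}(\eta).$$
By Lemma 6.4 there are $\eta_1<\eta_2$ with $L_{\beta'}(\eta_2)>L_{\beta'}(\eta_1)+A$, where $A$ is the constant of Lemma 6.1. That lemma now forces $L_{\beta'}\ge L_{\beta'}(\eta_2)-A$ on $[\eta_2,\infty)$. Using $\beta'-i\delta$ in the same way, we find that $L_{\beta'}$ is bounded below near $-\infty$ as well.

Both choices of $\beta'$ together give $L_\beta(\eta)\ge\delta|\eta|-C$. Hence $E(w)=e^{-\beta w}$ satisfies
$$|E|^2W\le C\exp\big(-2\delta|\eta|-(\xi-\gamma(\eta))\Re\beta\big)\qquad\text{on }\Omega .$$
Therefore $\int_\Omega|E'|^2W\,dA<\infty$. As $E(w+1)=\lambda E(w)$, Lemma 3.1 extends $E$ to an eigenfunction of $C_f$ with eigenvalue $\lambda$. This is a contradiction. $\square$

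*Proof of Theorem 1.3(1).* One inclusion is Theorem 3.5. For the other, the points with $0<|\lambda|<r$ are covered by Theorem 5.1. The points of $e^{i\Sigma}$ with $|\lambda|>r$ are covered by Corollary 4.2(2) if $\theta_-=\theta_+$, and by Theorem 6.6 otherwise. The remaining points are limits of these. $\square$

## 7. Bounded displacements

*Proof of Theorem 1.4.* (1) Suppose that $0<|\lambda|<1$ and that $C_f-\lambda$ has an inverse, of norm $M$. The restriction of $C_f$ to $e^{iaz}H$ is unitarily equivalent to $T_a=e^{iap}C_f$. So each $T_a-\lambda$ is bounded below by $1/M$. Since $p$ is bounded, $T_a$ depends continuously on $a$ in norm. Invertibility therefore passes from $a=0$ to all $a\ge0$, and the hypothesis of Proposition 4.1 holds.

Choose $\zeta_n$ with $\varepsilon(\zeta_n)\to0$ and $\arg p(\zeta_n)$ tending to $0$ or $\pi$. As $p$ is not a real constant, $\Im p(\zeta_n)>0$. The spirals $\{e^{iap(\zeta_n)}:a\ge0\}$ run from $1$ to $0$, and the ratio of the moduli on successive turns tends to one. Their distance from $\lambda$ thus tends to zero, contrary to Proposition 4.1. Theorem 1.1 and the closedness of the spectrum finish the proof.

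(2) Here $c/y\le\varepsilon\le C/y$, and $\arg p$ stays away from $0$ and $\pi$. This gives the assertions about $\theta_\pm$. Since $\Im f^n\ge cn$, the function $N_n$ vanishes on $\{\varepsilon\ge\delta\}$ for large $n$, so $r=0$. $\square$

Two applications of part (2) show that only the behavior of $p$ far from the real axis matters. For $p(z)=2i+e^{iz}$ the spectrum is $[0,1]$, although the boundary values of $p$ keep running around a circle. For $p(z)=2i+(z+i)^i$ we have $\theta_-=\pi/3$ and $\theta_+=2\pi/3$, and the spectrum is
$$\{e^{-\beta}:|\arg\beta|\le\pi/6\}\cup\{0,1\}.$$
Our last example has both a disk and a spiral.

7.1. PROPOSITION. *If $f(z)=z+i(1-e^{iz})$, then*
$$\operatorname{sp}(C_f)=\{|\lambda|\le2^{-1/2}\}\cup[0,1].$$

*Proof.* We have $\Im p=1-e^{-y}\cos x\ge1-e^{-y}$ and $|p|\le2$. So $\varepsilon\to0$ exactly when $y\to\infty$, and $\theta_\pm=\pi/2$.

Suppose that $f^n(z)\in S$, and put $z_l=f^l(z)$. By Corollary 2.4(3), $y_l\le C\alpha^{l-n}$. Since $\Im p(z_l)\le y_{l+1}$, there is a fixed $l_0$ such that the points $z_l$ with $l\le n-l_0$ lie within $1/10$ of $2\pi\mathbf Z$. There $|p|<1$, so they all lie near the same point of $2\pi\mathbf Z$, where $f$ is injective. Thus $z_{n-l_0}$ determines $z$. Moreover $y_{l+1}\ge2y_l(1-y_l/4)$, whence $W(z)\le C2^{-n}W(z_{n-l_0})$. It follows that
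$$N_n\le C2^{-n}N_{l_0}\le C2^{-n}W\qquad\text{on }S .$$
A backward orbit on the imaginary axis gives $m_n\ge c2^{-n}$. Hence $r=2^{-1/2}$, and Theorem 1.3 applies. $\square$
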